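\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Lk}{\mathsf{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\lit}{\mathsf{lit}}
\newcommand{\hull}{\mathsf{hull}}
\newcommand{\lin}{\mathsf{line}}
\newcommand{\seg}{\mathsf{seg}}
\newcommand{\adm}{\mathsf{adm}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\Name}{\mathsf{Name}}
\newcommand{\Frame}{\mathsf{Frame}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Logic of Knowledge and Effort\\ on Euclidean Balls}
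\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Moss--Parikh logic of knowledge and effort when the observations are the open balls of $\R^n$. On the line the logic is decidable. We prove that in every dimension $n\ge2$ it is $\Pi^2_1$-complete, and that one of its formulae is valid exactly when the continuum hypothesis fails. Even if the atoms must denote semialgebraic sets, it is undecidable and has no recursive axiomatisation.
\end{abstract}

\section{Introduction}

A navigation device reports a position and an error radius. Its user learns that she is somewhere in a certain ball, and she knows whatever is true throughout that ball. By spending more time or energy she can replace the ball with a smaller one. Moss and Parikh (\cite{MP}) designed a logic for this kind of reasoning. Its operator $\K$, for \emph{knowledge}, ranges over the points of the current observation. Its operator $\Box$, for \emph{effort}, ranges over the sharper observations that still contain the actual point.

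Their hope was that a small propositional language would suffice for elementary reasoning about approximation, and the main results on the logic support it. The logic of all subset spaces is finitely axiomatisable and decidable (Dabrowski et al.~\cite{DMP}), and is EXPSPACE-complete (Hertling and Krommes~\cite{HK}). The logic of topological spaces is decidable (Georgatos~\cite{G}), and so is that of treelike spaces (Georgatos~\cite{GT}). The logic of directed spaces has a recursive axiomatisation (Weiss and Parikh~\cite{WP}). Georgatos also showed in \cite{G} that a topology can be replaced by any basis closed under finite unions.

These theorems do not cover the example that motivates the subject. A measurement with an error bound returns a ball, and a union of two balls is seldom a ball. We determine what happens for this basis. In one dimension, decidability follows from a known theorem on the real order. In every higher dimension the logic is $\Pi^2_1$-complete: deciding validity is exactly as hard as deciding a universal second-order statement about the real field. Thus the logic is not definable even in second-order arithmetic. The lack of an axiomatisation does not depend on pathological sets, since it persists for every class of interpretations that includes the semialgebraic ones. Yet if finite unions of balls are admitted as observations, the logic is decidable in every dimension.

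The closest negative results that we know concern richer languages. Lutz and Wolter (\cite{LW}) prove undecidability for logics whose atoms are arbitrary properties of \emph{regions} and whose operators move between regions in several ways. Kontchakov et al.\ (\cite{KNPZ}) prove it for Euclidean spaces in the presence of a connectedness predicate. Here an atom is only a set of points, and an observation can only shrink. The language has no symbol for equality, distance or connectedness. Names for points have been added to it as new primitives (Heinemann~\cite{H}); our first step is to show that on balls they are already definable. In the last step we use equations between sets of numbers, in the manner of Je\.z and Okhotin (\cite{JO}), and the treatment of quantifiers and equality familiar from cylindric algebras (Henkin et al.~\cite{HMT}).

Section 2 fixes the semantics and records the two decidable cases. In Section 3 we find a formula that forces an atom to denote a single point. In Section 4 we send such a point to infinity, so that an observation becomes a round obstacle, and we use its shadows to add real numbers. Section 5 encodes first-order logic by means of this addition and proves the main theorems.

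\section{The logic}

Formulae are built from countably many atoms by $\neg$, $\land$, $\K$ and $\Box$. The duals of $\K$ and $\Box$ are $\Lk$ and $\Diamond$.

\begin{definition}
A \emph{model} is a triple $\langle X,\mathcal O,i\rangle$, where $\mathcal O$ is a family of subsets of $X$ with $X\in\mathcal O$, and the \emph{interpretation} $i$ assigns a subset of $X$ to each atom. For $x\in U\in\mathcal O$ the Boolean clauses are as usual, and
\[
\begin{array}{lll}
x,U\models P & \text{iff} & x\in i(P),\\
x,U\models\K\phi & \text{iff} & y,U\models\phi\text{ for all }y\in U,\\
x,U\models\Box\phi & \text{iff} & x,V\models\phi\text{ for all }V\in\mathcal O\text{ with }x\in V\subseteq U.
\end{array}
\]
A formula is \emph{valid} in the model if it is true at all such pairs.
\end{definition}

We write $\at P\phi$ for $\Lk(P\land\phi)$ and $[P]\phi$ for $\K(P\to\phi)$. When the truth of a formula does not depend on the point, we say that it \emph{holds at $U$}. Thus $\K\Box\phi$ holds at $U$ when $\phi$ is true at all pairs $y,V$ with $V\subseteq U$, and $\Lk\Diamond\phi$ holds when it is true at one of them.

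\begin{definition}
Let $\cB_n$ consist of $\R^n$ and its open Euclidean balls. The logic $\Lambda_n$ is the set of formulae valid in all models $\langle\R^n,\cB_n,i\rangle$.
\end{definition}

A \emph{ball} is bounded, and is open unless we say otherwise. For a ball $V$ with centre $c$ and radius $r$ put $f_V(x)=r^2-|x-c|^2$. If a convex combination of such functions is positive somewhere, it is again of this form.

\begin{example}
In a model on $\cB_n$, the formula $\K(\Box\Lk P\to P)$ holds at $U$ iff $i(P)\cap U$ is closed in $U$, just as in a topological model. Now let $Q$ and $R$ denote single points $q$ and $r$, and let $x,q,r\in U$ be distinct. With all open sets available, $x,U\models\Diamond(\Lk Q\land\neg\Lk R)$ always holds. With balls it fails when $r$ lies between $x$ and $q$. It can also fail because every ball that would witness it is too large to fit in $U$.
\end{example}

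The next proposition only combines known results.

\begin{proposition}\label{easy}
\begin{enumerate}
\item[(a)] $\Lambda_1$ is decidable.
\item[(b)] For every $n$, the logic of the finite unions of members of $\cB_n$ is the logic of all topological spaces, and so is decidable.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) An interval is given by its endpoints, so validity of a formula translates into a first-order sentence about $(\R,<)$ with unary predicates. It is decidable whether such a sentence is true for all values of the predicates (Burgess and Gurevich~\cite{BG}).

(b) By \cite{G}, a basis closed under finite unions has the logic of its topology. Also by \cite{G}, the logic of topological spaces is decidable and is determined by the finite spaces. It remains to refute in the topology of $\R^n$ any formula refuted in a finite space $F$. The least neighbourhood of each point of $F$ is the image of a ball under a continuous open map (McKinsey and Tarski~\cite{MT}). Using disjoint balls, we get a continuous open map $f$ from an open set $U\subseteq\R^n$ onto $F$. Pull the interpretation back along $f$. An induction gives $x,V\models\phi$ iff $f(x),f(V)\models\phi$, for all open $V\subseteq U$.
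\end{proof}

\section{Naming Points}

From now on $n\ge2$ and all models are based on $\cB_n$. We fix a model and some $U\in\cB_n$, and write $P$ for $i(P)\cap U$. Put
\[
\sep(Q,R)=\Diamond(\Lk Q\land\neg\Lk R)\land\Diamond(\Lk R\land\neg\Lk Q).
\]
If $\at P\sep(Q,R)$ holds at a ball, then it holds at every larger ball. It also holds at some smaller concentric ball, because the two witnessing balls can be shrunk a little.

\begin{definition}
A finite list of atoms is \emph{coherent} at $U$ if they denote pairwise disjoint sets, closed in $U$, and for all distinct $P,Q,R$ in the list the formula
\[
\K\Box\bigl(\at P\sep(Q,R)\to[P]\sep(Q,R)\bigr)
\]
holds at $U$.
\end{definition}

Coherence is expressed by a formula, and it holds when the atoms denote distinct single points. Its use is that it lets a ball certify that it contains \emph{all} of $P$. The reason is that, near the boundary of a ball, the smaller balls through a point are almost nested, so $\sep$ is rarely true there.

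\begin{lemma}\label{confine}
Let $P,Q,R$ be distinct members of a list coherent at $U$. If $\at P\sep(Q,R)$ holds at a ball $B\subseteq U$, then $P\subseteq B$.
\end{lemma}

\begin{proof}
Suppose $z\in P-B$. Take a smaller concentric ball $B'$ at which the formula still holds, and a ball $U'$ containing $\overline{B'}\cup\{z\}$ with $\overline{U'}\subseteq U$. Some convex combination of $f_{B'}$ and $f_{U'}$ vanishes at $z$. It defines a ball that contains $\overline{B'}$, has $z$ on its boundary, and has its closure in $U$. Let $\rho$ be its radius, and for a unit vector $\nu$ let $D_\nu$ be the ball with centre $z+\rho\nu$ and radius $\rho$. For all $\nu$ in some nonempty open subset of the unit sphere, $D_\nu$ contains $B'$ and lies in a fixed compact set $C\subseteq U$.

Fix such a $\nu$ and increase the radius of $D_\nu$ by a small $\epsilon$. The new ball contains $z$ and $B'$, so by coherence $z$ satisfies $\sep(Q,R)$ in it. Let $\epsilon\to0$ along a sequence for which the two witnessing balls converge. We obtain closed balls $F,F'\subseteq\overline{D_\nu}$, both containing $z$, such that $F$ meets $Q$ and its interior misses $R$, while $F'$ meets $R$ and its interior misses $Q$. Since $z\notin Q\cup R$, both have positive radius, so both are tangent to $D_\nu$ at $z$. If they were different, the smaller one without $z$ would lie in the interior of the larger, which is impossible. So $F=F'$. This ball meets both $Q$ and $R$, and its interior meets neither.

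Put $x^*=(x-z)/|x-z|^2$, and let $S$ be the image of the compact set $(Q\cup R)\cap C$ under this map. The map takes $F-\{z\}$ to a closed half-space with inner normal $\nu$. Hence the linear function $x\mapsto\nu\cdot x$ attains its maximum on $S$ at two different points. The convex function $\nu\mapsto\max_{x\in S}\nu\cdot x$ is therefore not differentiable at $\nu$. By homogeneity this happens on a nonempty open subset of $\R^n$. But a finite convex function is differentiable almost everywhere.
\end{proof}

We shall use the Poincar\'e--Miranda theorem (see (Kulpa~\cite{Ku})): if $m_1,\dots,m_d$ are continuous real functions on $[0,1]^d$, and each $m_j$ is negative where $t_j=0$ and positive where $t_j=1$, then they have a common zero.

\begin{theorem}[Naming Theorem]\label{naming}
For each atom $P$ there is a formula $\Name(P)$, containing auxiliary atoms, such that:
\begin{enumerate}
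\item[(a)] if $\Name(P)$ holds at $U$, then $P$ is a single point;
\item[(b)] if $P$ is a single point, then the auxiliary atoms can be interpreted by single points so that $\Name(P)$ holds at $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J=\{0,\dots,n+1\}$, and take atoms $P_j,P_j',P_j''$ for $j\in J$, with $P_0=P$. Call $S\subseteq J$ a \emph{pattern} if it omits some $k\ge1$. The formula $\Name(P)$ says that these atoms are coherent and that, for every pattern $S$,
\begin{equation}\label{pattern}
\Lk\Diamond\Bigl(\bigwedge_{j\in S}\at{P_j}\sep(P_j',P_j'')\land\bigwedge_{j\in J-S}\neg\Lk P_j\Bigr).
\end{equation}

(a) Every $P_j$ is nonempty, since $\{j\}$ is a pattern. A witness for (\ref{pattern}) misses some $P_k$, so it is a ball rather than $\R^n$. Shrink it a little and apply Lemma~\ref{confine}. We get a ball with closure in $U$ whose function $f_S$ is positive on $P_j$ for $j\in S$ and negative on $P_j$ for $j\notin S$. In particular every $P_j$ is compact.

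Fix $k\ge1$ and put $J_k=J-\{k\}$. For $t\in[0,1]^{J_k}$ form the convex combination
\[
g_t=\sum_{S\subseteq J_k}\ \prod_{j\in S}t_j\prod_{j\in J_k-S}(1-t_j)\ f_S .
\]
For $j\in J_k$, the maximum of $g_t$ on $P_j$ is continuous in $t$, negative when $t_j=0$, and positive when $t_j=1$. So for some $t$ the function $g=g_t$ has maximum $0$ on every $P_j$ with $j\ne k$. It is negative on $P_k$. Also $\{g\ge0\}\subseteq U$, since wherever $g\ge0$ some $f_S$ is nonnegative.

We claim that $g$ vanishes identically on $P_j$ for $j\ne k$. Choose $y\in P_j$ with $g(y)=0$, and distinct $l,m\in J-\{j,k\}$. For small $\delta>0$ the ball $B_\delta=\{g+\delta>0\}$ lies in $U$. For small $\epsilon>0$ the ball $\{g+\epsilon f_{\{j,l\}}>0\}$ lies in $B_\delta$, contains $y$, meets $P_l$ and misses $P_m$. The same holds with $l$ and $m$ exchanged. Hence $y,B_\delta\models\sep(P_l,P_m)$, and Lemma~\ref{confine} gives $P_j\subseteq B_\delta$. Letting $\delta\to0$ proves the claim.

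As $k$ runs through $1,\dots,n+1$ we obtain $n+1$ functions that vanish on $P_0$. They are linearly independent, because the $k$th is the only one that is nonzero on $P_k$. They lie in the span of $1,x_1,\dots,x_n,|x|^2$, which has dimension $n+2$. The members of this span that vanish at two given distinct points form a subspace of dimension $n$. So $P_0$ is a single point.

(b) Let $P=\{p_0\}$, and let $p_1,\dots,p_{n+1}$ be the vertices of a simplex with $p_0$ in its interior. For $k\ge1$ the points $p_j$ with $j\neq k$ are affinely independent, so they lie on the boundary of a ball $V$. Since $f_V$ is strictly concave and $p_0$ is a convex combination of the vertices with positive weights, $f_V(p_k)<0$. By adding a small affine function to $f_V$ we can prescribe its signs at the points $p_j$, $j\ne k$, and keep it negative at $p_k$. So every pattern is cut out by a ball. Contract the whole figure towards $p_0$ until these balls lie in $U$. Finally let $P_j=\{p_j\}$, and let $P_j'$ and $P_j''$ complete $p_j$ to a sufficiently small equilateral triangle.
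\end{proof}

\begin{corollary}
The logics $\Lambda_1,\Lambda_2,\dots$ are pairwise different.
\end{corollary}

\begin{proof}
The formula $\Name(P)$ written for dimension $n$ is satisfiable in $\R^n$. If it is satisfiable in $\R^m$, the proof of (a) yields $n+1$ independent functions with a common zero in the span of $1,x_1,\dots,x_m,|x|^2$. So $m\ge n$.
\end{proof}

\section{Obstacles and Shadows}

An atom $c$ is a \emph{name} if $\Name(c)$ holds at $U$, and we then use $c$ also for its point. Different names use different auxiliary atoms.

Fix a name $b$ and invert in the unit sphere around $b$. We identify each point of $U-\{b\}$ with its image. \emph{Lines, segments and convex hulls in this section refer to the inverted picture.} If $B\in\cB_n$ and $b\in B\subseteq U$, then the image of $B-\{b\}$ is the complement of a closed ball $E$, which has radius $0$ if $B=\R^n$. We call $E$ an \emph{obstacle} and write $y,E\models\phi$ for $y,B\models\phi$. Effort makes an obstacle grow.

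Let $E_0$ be the obstacle corresponding to $U$. If $U$ is a ball, the obstacles are the closed balls containing $E_0$. If $U=\R^n$, they are the point $E_0$ and the closed balls having it in their interior. A ball inside $B$ that misses $b$ becomes an open ball or half-space disjoint from $E$. Every open half-space whose closure misses $E$ arises in this way.

For names $c,d$ different from $b$, put
\begin{align*}
\lit_c&=\Diamond(\Lk c\land\neg\Lk b),\\
\hull_{c,d}&=\Box(\Lk b\to\Lk c\lor\Lk d),\\
\lin_{c,d}&=\at d(\lit_c\land\neg\hull_{c,c})\land\at c\neg\hull_{d,d},\\
\seg_{c,d}&=\hull_{c,d}\land\neg\hull_{c,c}\land\Box(\Lk b\land\at d\lit_c\to\lit_c).
\end{align*}
One may think of $c$ as a lamp and of $\neg\lit_c$ as the shadow cast by the obstacle.

\begin{proposition}\label{dictionary}
Let $E$ be an obstacle and $y\notin E$.
\begin{enumerate}
\item[(a)] $y,E\models\lit_c$ iff the segment $[c,y]$ misses $E$.
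\item[(b)] $y,E\models\hull_{c,d}$ iff $y\in\conv(E\cup\{c,d\})$.
\item[(c)] $\lin_{c,d}$ holds at $E$ iff $c\ne d$ and the line $cd$ misses $E$.
\item[(d)] If $\lin_{c,d}$ holds at $E_0$, then $\seg_{c,d}$ defines the segment $(c,d]$ at $E_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Balls and half-spaces are convex, and a segment that misses $E$ is strictly separated from it by a hyperplane.

(b) The formula fails iff some obstacle contains $E$, $c$ and $d$ but not $y$. A point outside a compact convex set is outside some closed ball having that set in its interior.

(c) The formula fails if $c=d$. Otherwise its three conditions exclude points of $E$ on $[c,d]$, beyond $d$, and beyond $c$, respectively.

(d) The points of $(c,d]$ satisfy the formula, and $b$ does not satisfy $\hull_{c,d}$. Suppose another point $y$ satisfies it. By (b), $y=(1-\lambda)z+\lambda w$ with $z\in(c,d]$, $w\in E_0$ and $0<\lambda<1$.

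The line $cy$ misses $E_0$. For the segment $[c,y]$ this follows from the last conjunct, and beyond $y$ it follows from $\neg\hull_{c,c}$. A point of $E_0$ beyond $c$ would give $c\in\conv(E_0\cup\{z\})$, and then the line $cd$ would meet $E_0$.

So some affine function $f$ vanishes on the line $cy$ and is positive on $E_0$. Then $f(z)<0$, so $f<0$ on $(c,d]$. Take a closed ball in $\{f\ge0\}$, tangent to $\{f=0\}$ at the midpoint of $[c,y]$, and so large that it has $E_0$ in its interior. This obstacle misses $y$ and $[c,d]$ but meets $[c,y]$, contrary to the last conjunct.
\end{proof}

By (c) and (d), on lines that miss $E_0$ we can express betweenness of names and can say that an atom denotes a given segment. So there is a formula $\Frame$ which says the following. The atoms
\[
b,\ c_1,\ c_2,\ c_3,\ c_4,\ o,\ v,\ v',\ g,\ z_j,\ w_j\qquad(j=1,2,3)
\]
are names, all the others are different from $b$, and:
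\begin{enumerate}
\item The points $c_1,c_2,c_3,c_4,o$ are distinct and lie in this order on a line $\ell$. The point $o$ lies strictly between $v'$ and $v$ on a line $\ell'$. Both lines miss $E_0$. Some obstacle meets $[c_3,c_4]$ and misses $\ell'$, so that $\ell\ne\ell'$.
\item The atoms $\Gamma$ and $\Gamma'$ denote $(o,v)$ and $(o,v')$, and $g\in\Gamma$. The points $z_j\ne w_j$ lie on $\Gamma$, and the atom $I_j$ denotes $[z_j,w_j]$.
\item Every point of $\Gamma$ is in the closure of the atom $H$, that is, $[\Gamma]\Box\Lk H$.
\end{enumerate}

Assume that $\Frame$ holds at $U$. Let $\Pi$ be the plane of $\ell$ and $\ell'$. Give it orthonormal coordinates $(u,h)$ in which $\ell$ is $\{h=0\}$, the segment $\Gamma$ lies above $\ell$, and $c_1<c_2<c_3<c_4<o$. Here we identify the points of $\ell$ with their abscissae. The \emph{trace} of an obstacle $E$ is $E\cap\Pi$. A disc \emph{rests on $\ell$} if it is tangent to $\ell$ from above.

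\begin{definition}
An obstacle is \emph{admissible} if its trace is a disc that rests on $\ell$ at a point $p\in(c_3,c_4)$ and misses $\ell'$ and $[c_1,g]$. If this disc has radius $r$, the \emph{parameters} of the obstacle are $(a,s)=(p/r,1/r)$.
\end{definition}

For $y\in\Gamma$ and $j=1,2,3$, let $\xi_j(y)=\cot(\alpha/2)$, where $\alpha$ is the angle $o\,c_j\,y$. This function is continuous and decreases strictly as $y$ moves away from $o$. For admissible $E$ put
\[
\xi_j(E)=(p-c_j)/r=a-c_js .
\]
This is the cotangent of half the angle that the trace subtends at $c_j$. The trace and $c_j$ are on the same side of $\ell'$, so for $y\in\Gamma$
\begin{equation}\label{shadow}
y,E\models\neg\lit_{c_j}\quad\text{iff}\quad\xi_j(y)\ge\xi_j(E).
\end{equation}
The edges of the three shadows on $\Gamma$ are thus given by three linear functions of two parameters. The resulting linear relation will be our addition.

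\begin{proposition}\label{convex}
The admissible obstacles are those at which the formula
\[
\adm=\Lk b\land\Lk c_3\land\Lk c_4\land\neg\at{c_4}\lit_{c_3}\land\lin_{o,v}\land\at g\lit_{c_1}\land[\Gamma']\lit_{c_1}\land\at\Gamma\neg\lit_{c_1}
\]
holds. Their parameters form a convex set.
\end{proposition}

\begin{proof}
The first six conjuncts say that we are at an obstacle that meets $\ell$, does so only within $(c_3,c_4)$, and misses $\ell'$ and $[c_1,g]$. Given this, the trace has a point below $\ell$ iff it meets $[c_1,y]$ for some $y\in\Gamma'$; for the forward direction use its convexity and take $y$ near $o$. The same holds for points above $\ell$ and $y\in\Gamma$. So the last two conjuncts say that the trace is a disc resting on $\ell$.

The conditions on the trace are linear in the parameters:
\[
s>0,\qquad c_3s<a<c_4s,\qquad os-a>\cot(\beta/2),\qquad a-c_1s>\xi_1(g),
\]
where $\beta$ is the angle $c_1\,o\,v$. It remains to find an obstacle with an interpolated trace. An admissible obstacle is $\{f\ge0\}$ for a quadratic $f$ with leading term $-s|x|^2$ whose restriction to $\Pi$ is
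\[
2h-s(u^2+h^2)+2au-a^2/s .
\]
The function $a^2/s$ is convex for $s>0$. So, given two admissible obstacles, a convex combination of their quadratics plus a suitable nonnegative constant has the restriction that belongs to the corresponding combination of parameters. The closed ball so defined contains $E_0$, and has it in its interior if both given obstacles do. Hence it is an obstacle.
\end{proof}

To evaluate an atom exactly at the edge of a shadow we need to define that edge. For this we use $c_4$ as a second lamp. For $j=1,2,3$ put
\[
\rd_j=\Gamma\land\neg\lit_{c_j}\land\Diamond\bigl(\Lk b\land\Lk c_4\land\neg\lit_{c_4}\land[H](\lit_{c_j}\lor\lit_{c_4})\bigr).
\]

\begin{proposition}\label{reading}
If $E$ is admissible and $y,E\models\rd_j$, then $\xi_j(y)=\xi_j(E)$. In particular there is at most one such $y$.
\end{proposition}

\begin{proof}
Otherwise $\xi_j(y)>\xi_j(E)$, by (\ref{shadow}). Let $E'\supseteq E$ witness the diamond. It misses $y$ and $c_4$, and contains a point $w\in(c_4,y)$. Choose $q$ in the interior of the trace of $E$, so close to $p$ that the angle $o\,c_4\,q$ exceeds the angle $o\,c_4\,y$. The segment $(w,q]$ lies in the interior of $E'$.

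Let $y'\in\Gamma$ be slightly farther from $o$ than $y$. Then $y'\notin E'$. The segment $[c_j,y']$ meets the interior of $E$, because $\xi_j(y')>\xi_j(E)$. The segment $[c_4,y']$ crosses $(w,q]$ near $w$. So both segments meet the interior of $E'$, and all points in some neighbourhood of $y'$ in $\R^n$ satisfy $\neg\lit_{c_j}\land\neg\lit_{c_4}$ at $E'$. This neighbourhood contains a point of $H$, a contradiction.
\end{proof}

We call such a point $y$ the \emph{$j$th reading} of $E$. Let $\Add$ be the conjunction of $\Frame$, of
\[
\K\Box(\adm\to\Lk\,\rd_1\land\Lk\,\rd_2\land\Lk\,\rd_3),
\]
and of four formulae which say that there are admissible obstacles with readings
\begin{equation}\label{corners}
(z_1,z_2,z_3),\qquad(w_1,z_2,w_3),\qquad(z_1,w_2,w_3),\qquad(w_1,w_2,\cdot\,).
\end{equation}
The first of these, for instance, is $\Lk\Diamond(\adm\land\bigwedge_j\at{z_j}\rd_j)$; in the last one the third reading is not specified. Define coordinates on $\Gamma$ by
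\[
\chi_j(y)=\frac{\xi_j(y)-\xi_j(z_j)}{\xi_j(w_j)-\xi_j(z_j)} .
\]
Thus $\chi_j$ is injective and maps $I_j$ homeomorphically onto $[0,1]$.

\begin{theorem}[Addition Theorem]\label{addition}
\begin{enumerate}
\item[(a)] Suppose $\Add$ holds at $U$. Every admissible obstacle has readings $y_1,y_2,y_3$, and
\[
\chi_3(y_3)=\chi_1(y_1)+\chi_2(y_2).
\]
Every pair $(y_1,y_2)\in I_1\times I_2$ arises in this way.
\item[(b)] $\Add$ is satisfiable with all atoms denoting semialgebraic sets.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Proposition~\ref{reading}, each $\chi_j(y_j)$ is an affine function of $(a,s)$. Since $c_1\ne c_2$, the first two of these functions form an affine coordinate system, so the third is an affine function of them. The first three triples in (\ref{corners}) show that it is their sum. In these coordinates the convex set of Proposition~\ref{convex} contains the four corners of $[0,1]^2$, and hence the whole square.

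(b) We describe the inverted picture inside a plane $\Pi$. Put
\[
c_1=(-1,0),\quad c_4=(5,0),\quad o=(7,0),\quad v=(-3,10),\quad v'=(8,-1).
\]
Then $\ell'$ is $\{u+h=7\}$. Let $H$ be the half-plane $\{u+h>7\}$ of $\Pi$.

Let $c\in\ell$, and let $D$ be a disc resting on $\ell$ between $c$ and $c_4$ and missing $\ell'$. Call $D$ \emph{good for $c$} if the tangent from $c$ other than $\ell$ touches $D$ at a point $\tau$ and meets $\Gamma$ at a point $y$, where $D$ misses the line $c_4y$ and $|y-\tau|<|y-c_4|$. This is an open condition on $c$ and $D$. The unit disc $D^*$ with centre $(0,1)$ is good for $c_1$, with $\tau=(-1,1)$ and $y=y^*=(-1,8)$. Choose $c_2<c_3$ just to the right of $c_1$, so that every disc that rests on $\ell$ and is sufficiently near $D^*$ is good for $c_1$, $c_2$ and $c_3$.

Let $g\in\Gamma$ lie slightly beyond $y^*$, and let $E_0$ be the closed ball of radius $1-\eta$ concentric with $D^*$. Take for $b$ the centre of $E_0$, and for $U$ the ball that corresponds to $E_0$. As $g\to y^*$ and $\eta\to0$, the traces of all admissible obstacles converge uniformly to $D^*$. Indeed they stay bounded, and any limit rests on $\ell$ and contains $D^*$, so that $p=0$ and $r\ge1$. It also satisfies $(p+1)/r\ge\xi_1(y^*)=1$, so $r=1$. We may therefore fix $g$ and $\eta$ so that all admissible traces are good for $c_1$, $c_2$ and $c_3$.

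We check that an admissible $E$ has a $j$th reading. Let $\tau$ and $y$ be as above for $c=c_j$. Dilate $E$ from $\tau$ until its trace touches the line $c_4y$, and call the resulting obstacle $E'$. Its trace is inscribed in the angle $c_j\,y\,c_4$ and touches both sides at distance $|y-\tau|$ from $y$. So $E'$ misses $y$, $c_j$ and $c_4$, and meets $[c_4,y]$. Suppose $x\in\Pi$ and both $[c_j,x]$ and $[c_4,x]$ meet $E'$. Then $x$ lies on the same closed side as the trace of each of the lines $c_jy$ and $c_4y$. So $x$ is in the closed angle $c_j\,y\,c_4$, which misses $H$. Thus $E'$ witnesses $y,E\models\rd_j$.

Every disc that rests on $\ell$ and is sufficiently near $D^*$ is the trace of an admissible obstacle centred in $\Pi$. Let $z_1,z_2,z_3$ be the readings for $D^*$. As a function of the parameters, $\xi_3$ is a linear combination of $\xi_1$ and $\xi_2$ with both coefficients nonzero. So we can choose $w_1$ and $w_2$ near $z_1$ and $z_2$ such that moving either of these readings alone moves the third reading to the same point $w_3\ne z_3$. This gives (\ref{corners}). Theorem~\ref{naming}(b) supplies the auxiliary atoms. All the sets used are semialgebraic, before and after inversion.
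\end{proof}

\section{Undecidability}

\begin{definition}
A \emph{system} is a finite list of conditions on unknown subsets of $[0,1]$. A condition may be a Boolean equation, with complements taken in $[0,1]$; it may say that an unknown is nonempty, or closed; or it may have one of the forms
\[
P+Q\subseteq R,\qquad(P+Q)\cap R=\emptyset,\qquad P\subseteq R\ominus Q .
\]
Here $P+Q=\{x+y\mid x\in P,\ y\in Q\}$ and $R\ominus Q=\{x-y\mid x\in R,\ y\in Q\}$.
\end{definition}

\begin{proposition}\label{systems}
From a system one can compute a formula that is satisfiable over $\cB_n$ iff the system has a solution. If there is a solution by finite and cofinite sets, the formula is satisfiable by a semialgebraic interpretation.
\end{proposition}

\begin{proof}
For each unknown $P$ take new atoms $P^1,P^2,P^3$, and abbreviate $\at{P^j}\rd_j$ by $\widehat P^j$. To $\Add$ conjoin $[P^j]I_j$ for $j=1,2,3$, and
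\begin{gather*}
\K\Box\bigl(\adm\land\at{z_2}\rd_2\to(\widehat P^1\leftrightarrow\widehat P^3)\bigr),\\
\K\Box\bigl(\adm\land\at{z_1}\rd_1\to(\widehat P^2\leftrightarrow\widehat P^3)\bigr).
\end{gather*}
By Theorem~\ref{addition}(a), in any model of $\Add$ these formulae say exactly that $\chi_1(P^1)$, $\chi_2(P^2)$ and $\chi_3(P^3)$ are one and the same subset of $[0,1]$. Take it as the value of $P$. Boolean equations, nonemptiness and closedness are expressed directly with the atoms $P^1$ and $I_1$. By the same theorem, the other three kinds of condition are equivalent, respectively, to
\begin{gather*}
\K\Box(\adm\land\widehat P^1\land\widehat Q^2\to\widehat R^3),\qquad
\K\Box(\adm\land\widehat P^1\land\widehat Q^2\to\neg\widehat R^3),\\
[P^1]\Diamond(\adm\land\rd_1\land\widehat Q^2\land\widehat R^3).
\end{gather*}
Conjoin the translations of all the conditions. A model of the result gives a solution. Conversely, a solution can be copied to $I_1,I_2,I_3$ in the model of Theorem~\ref{addition}(b).
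\end{proof}

We next code a tuple of numbers by its sum. A quantifier then acts on a single summand.

\begin{proposition}\label{coding}
Let $\sigma$ be a relational first-order sentence which implies that $\le$ is a linear order. From $\sigma$ one can compute a system such that:
\begin{enumerate}
\item[(a)] if the system has a solution, then $\sigma$ has a model whose order is the image of a compact set of reals under a nondecreasing map;
\item[(b)] if $\sigma$ has a model whose order is that of $[0,1]$, then the system has a solution;
\item[(c)] if $\sigma$ has a finite model, then the system has a solution by finite and cofinite sets.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Separating the variables.} Let the variables of $\sigma$ be among $x_1,\dots,x_k$, with $k\ge2$. Let $N-k\ge2$ bound the arities of its relation symbols. We use an auxiliary language with variables $x_1,\dots,x_N$, in which $x_j$ ranges over its own nonempty set $A_j$. Its atomic formulae are $e_{ij}=e_{ji}$ for $i\ne j$, and one formula $r$ for each relation symbol $R$. They denote arbitrary subsets of $A_1\times\dots\times A_N$.

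Translate $x_i=x_j$ by $e_{ij}$, or by a tautology if $i=j$. Translate $R(x_{i_1},\dots,x_{i_l})$ by
\[
\exists x_{k+1}\dots\exists x_N\,(r\land e_{i_1,k+1}\land\dots\land e_{i_l,k+l}),
\]
and leave connectives and quantifiers unchanged. The \emph{requirements} are the translation of $\sigma$, the formulae $r\leftrightarrow\exists x_j\,r$ for $j\le k$, and, for distinct $i,j,l$, the formulae
\[
e_{ij}\leftrightarrow\exists x_l\,e_{ij},\qquad\exists x_j\,e_{ij},\qquad e_{ij}\land e_{jl}\to e_{il}.
\]

Suppose that the requirements are true of all tuples. The $e_{ij}$ then define a graph on the disjoint union of the $A_j$. Any two connected vertices in different parts are adjacent. Indeed, by the last requirement a shortest path between them alternates between two parts. If it began with four vertices, a neighbour of its second vertex in a third part would be adjacent to all four, and then the first would be adjacent to the fourth.

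Let $M$ be the set of components. The natural maps $\pi_j:A_j\to M$ are onto, and $e_{ij}$ holds of a tuple $a$ iff $\pi_i(a_i)=\pi_j(a_j)$. Interpret an $l$-ary symbol $R$ by
\[
\{(\pi_{k+1}(a_{k+1}),\dots,\pi_{k+l}(a_{k+l}))\mid a\text{ satisfies }r\}.
\]
By induction, the translation of a formula holds of $a$ iff the formula holds in $M$ of $\pi_1(a_1),\dots,\pi_k(a_k)$. In particular $M\models\sigma$. Let $\theta$ be the translation of $x_2\le x_1$.

\emph{The system.} Take nonempty unknowns $A_1,\dots,A_N$, with $A_1$ closed. Using further unknowns for partial sums, require
\[
\sum_{i\ne j}A_i\subseteq T_j,\qquad T_j+A_j\subseteq A\qquad(j=1,\dots,N).
\]
Take an unknown $S_\psi$ for each subformula $\psi$ of the requirements or of $\theta$. Treat $\neg$ and $\land$ by complement and intersection. For a subformula $\psi'=\exists x_j\psi$, take new unknowns $Y,Y'$ that partition $T_j$, and require
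\begin{gather*}
Y\subseteq S_\psi\ominus A_j,\qquad(Y'+A_j)\cap S_\psi=\emptyset,\\
Y+A_j\subseteq S_{\psi'},\qquad(Y'+A_j)\cap S_{\psi'}=\emptyset .
\end{gather*}
Require $A\subseteq S_\rho$ for each requirement $\rho$. Finally take an unknown $\Delta$ with
\begin{equation}\label{order}
\bigl(A_1+([0,1]-\Delta)\bigr)\cap A_1=\emptyset,\qquad
\bigl((A\cap S_\theta)+\Delta\bigr)\cap(A-S_\theta)=\emptyset .
\end{equation}

(a) Given a solution, let an atomic $\psi$ hold of $a$ iff $a_1+\dots+a_N\in S_\psi$. This equivalence extends by induction to all the subformulae. In the quantifier step, both sides are equivalent to $\sum_{i\ne j}a_i\in Y$. So the requirements are true, and we obtain $M\models\sigma$. By the first condition in (\ref{order}), $\Delta$ contains all nonnegative differences of elements of $A_1$. By the second, $\theta$ stays true when $a_1$ is increased within $A_1$. Given $a_1\le a_1'$, apply this to a tuple with $\pi_2(a_2)=\pi_1(a_1)$. We get $\pi_1(a_1)\le\pi_1(a_1')$. So $\pi_1$ is a nondecreasing map from the compact set $A_1$ onto $M$.

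(b), (c) Let $M\models\sigma$. Order $\{0,1\}^\omega$ lexicographically, and choose $C\subseteq\{0,1\}^\omega$ with a nondecreasing surjection $\pi:C\to M$. In case (b) take all sequences and binary expansion. In case (c) take $C$ finite. Put
\[
A_j=\Bigl\{\sum_{t\ge0}\gamma_t\,4^{-(Nt+j)}\Bigm|\gamma\in C\Bigr\},
\]
a compact set order-isomorphic to $C$, and let $\pi_j:A_j\to M$ be induced by $\pi$. Let $e_{ij}$ hold of $a$ iff $\pi_i(a_i)=\pi_j(a_j)$, and let $r$ hold iff $R$ holds of $\pi_{k+1}(a_{k+1}),\dots,\pi_{k+l}(a_{k+l})$. The requirements are then true.

Let the partial sums, the $T_j$ and $A$ be the exact sumsets. The sets $A_j$ use disjoint positions in base $4$, so a tuple is determined by its sum. For atomic $\psi$ let $S_\psi$ be the set of sums of the tuples satisfying $\psi$. In the quantifier step take $Y=T_j\cap(S_\psi\ominus A_j)$ and $S_{\psi'}=Y+A_j$. Let $\Delta$ be the set of nonnegative differences of elements of $A_1$. In case (c) all these sets are finite or cofinite.

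Only the second condition in (\ref{order}) remains to be checked. Suppose $x,x'\in A$ and $x+d=x'$, where $d=d_1-d_2\ge0$ with $d_1,d_2\in A_1$. Both sides of $x+d_1=x'+d_2$ have base $4$ expansions with digits at most $2$, obtained without carries, and such expansions are unique. So the tuples coded by $x$ and $x'$ agree except in the first coordinate, which increases by $d$. Since $\pi_1$ is nondecreasing, $\theta$ is preserved.
\end{proof}

\begin{lemma}\label{orders}
Let a nonempty linear order $M$ be the image of a compact set $F\subseteq\R$ under a nondecreasing map $\pi$.
\begin{enumerate}
\item[(a)] If $M$ is dense and has more than one element, it is isomorphic to $[0,1]$.
\item[(b)] If every element other than the greatest has an immediate successor, and every element other than the least has an immediate predecessor, then $M$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
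$M$ has endpoints, and a nonempty $Z\subseteq M$ without a greatest element has the supremum $\pi(\sup\pi^{-1}(Z))$. So $M$ is complete. In case (a), the image of a countable dense subset of $F$ is dense in $M$, and Cantor's characterisation of the real order applies. In case (b), if the iterated successors of the least element were infinite in number, their supremum would have no immediate predecessor.
\end{proof}

Recall that a set of natural numbers is $\Sigma^2_1$ if it has the form
\[
\{e\mid\exists\mathcal X\subseteq\mathcal P(\omega)\ \psi(e,\mathcal X)\},
\]
where $\psi$ quantifies only over numbers and sets of numbers. The complements of these sets are the $\Pi^2_1$ sets. Completeness is meant under computable many-one reductions. The following is our main result.

\begin{theorem}\label{main}
For every $n\ge2$, the logic $\Lambda_n$ is $\Pi^2_1$-complete. Hence $\Lambda_n$ is decidable iff $n=1$.
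\end{theorem}

\begin{proof}
A ball is given by $n+1$ real numbers. So a formula is satisfiable iff there are finitely many subsets of $\R^n$ for which a certain first-order statement about the real field is true. This is a $\Sigma^2_1$ condition.

For hardness, fix $\psi$ and $e$. Let $\sigma$ say that $\le$ is a dense linear order with two distinct endpoints, and that the remaining elements form an ordered field under this order. The field operations are given by their graphs. If the order is that of $[0,1]$, the field is complete and hence is $\R$. Add a predicate $Z$ of nonnegative field elements, with axioms saying that $Z\cap[0,1)=\{0\}$ and that $x\in Z\leftrightarrow x+1\in Z$ for $x\ge0$. In $\R$ these force $Z=\omega$. Second-order arithmetic is interpreted in $(\R,+,\cdot,\omega)$ in the usual way, with reals coding sets of numbers. So with one more predicate for $\mathcal X$ we can add to $\sigma$ the assertion $\psi(e,\mathcal X)$.

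Now $\exists\mathcal X\,\psi(e,\mathcal X)$ is true iff $\sigma$ has a model whose order is that of $[0,1]$. By Proposition~\ref{coding} and Lemma~\ref{orders}(a), this happens iff the system for $\sigma$ has a solution. By Proposition~\ref{systems}, that happens iff a formula computable from $e$ is satisfiable over $\cB_n$. The last assertion of the theorem follows using Proposition~\ref{easy}.
\end{proof}

\begin{corollary}
For every $n\ge2$ there is a formula which, provably in ZFC, belongs to $\Lambda_n$ iff the continuum hypothesis fails.
\end{corollary}

\begin{proof}
The continuum hypothesis holds iff one can assign a countable set $S_x$ to each real $x$ so that $y\in S_x$ or $x\in S_y$ for all $x,y$ (Sierpi\'nski~\cite{S}). This is a $\Sigma^2_1$ sentence. Take the negation of the formula that the preceding proof assigns to it.
\end{proof}

Theorem~\ref{main} allows the atoms to denote arbitrary sets. No restriction to Borel sets, or even to semialgebraic sets, restores an axiomatisation.

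\begin{theorem}
Let $n\ge2$, and let $\mathcal C$ be any class of interpretations that contains all those by semialgebraic sets. The set of formulae valid in all models $\langle\R^n,\cB_n,i\rangle$ with $i\in\mathcal C$ is not recursively enumerable. For the class of semialgebraic interpretations itself, it is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
Given a relational sentence, add a new symbol $\le$, with axioms saying that it is a linear order satisfying the hypothesis of Lemma~\ref{orders}(b). Apply Propositions~\ref{coding} and~\ref{systems}. If the sentence has a finite model, the resulting formula is satisfiable by a semialgebraic interpretation. If that formula is satisfiable by any interpretation, the sentence has a finite model, by Lemma~\ref{orders}(b). Finite satisfiability is $\Sigma^0_1$-complete (Trakhtenbrot~\cite{T}), so validity over $\mathcal C$ is $\Pi^0_1$-hard.

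For the upper bound, enumerate the possible defining formulae for the atoms, leaving their real coefficients as variables. Whether some choice of coefficients satisfies a given modal formula is a sentence about the real field, and is decidable by Tarski's theorem. So semialgebraic satisfiability is recursively enumerable.
\end{proof}

Our proof uses inversion, and so is specific to round balls. We leave open the corresponding question for boxes and for the balls of other norms, as well as the exact complexity of $\Lambda_1$.

\end{document}
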